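\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf Proof of #1}\par\noindent}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\par\noindent}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Depinning law of traveling waves in irrational directions\\ for discrete reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We consider bistable reaction-diffusion equations on $\Z^d$, $d\ge2$, with an exterior force $\sigma$. The planar wave of direction $\nu$ starts to advance when $\sigma$ exceeds a threshold $\sigma_c$. We study its velocity $c$ for $\sigma=\sigma_c+\eps$ when $\nu$ is irrational. For any coupling strength, a generic nonlinearity, and all totally irrational directions in an open dense set, we show that $c$ is governed by the product of $\sqrt\eps$ and the smallest divisor $|\nu\cdot n|$ over a ball whose radius is a power of $|\log\eps|$. In the Diophantine directions of this set, the depinning exponent is therefore $1/2$, with a logarithmic correction which is always present. In a residual set of directions there is no exponent. We also give bounds on $c$ which hold for every $C^2$ bistable nonlinearity.

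\section{Introduction}

\subsection{General motivation}

We study the lattice equation
\begin{equation}\label{lde}
\partial_tu=Au+f(u)+\sigma\quad\mbox{on }\Z^d,\qquad (Au)(n)=\sum_{k\in\mathcal K}a_k\big(u(n+k)-u(n)\big),
\end{equation}
where $f$ is $1$-periodic and $\sigma$ is a constant force. For $f(u)=-\cos2\pi u$ this is the overdamped Frenkel-Kontorova model. When $d=2$, a straight dislocation moving in its slip plane is a solution $u=\phi(\nu\cdot n+ct)$, with $\nu\in\R^d\setminus\{0\}$ and
\begin{equation}\label{tw}
c\phi'=A\phi+f(\phi)+\sigma\quad\mbox{on }\R,\qquad (A\phi)(z)=\sum_{k\in\mathcal K}a_k\big(\phi(z+\nu\cdot k)-\phi(z)\big).
\end{equation}

The velocity $c(\sigma)$ can vanish on a whole interval of forces (Keener \cite{K}). Al Haj and Monneau \cite{AM} described the velocity diagram $\sigma\mapsto c(\sigma)$ for equations with arbitrary real shifts. They asked for the precise behavior of $c$ near the edge of this plateau, and near the two ends of the diagram. The present paper is about the edge of the plateau.

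When the shifts $\nu\cdot k$ are commensurate, one expects a saddle-node bifurcation and the law $c\sim C\sqrt{\sigma-\sigma_c}$. It was derived by asymptotic methods by Carpio and Bonilla \cite{CB}. Dirr and Yip \cite{DY} proved a law of this kind for fronts in periodic media, under a nondegeneracy condition. Other exponents appear in other settings. Anderson, Faye, Scheel and Stauffer \cite{AFSS} found $3/2$ for certain convolution kernels. Scheel and Tikhomirov \cite{ST} found exponents depending on a local dimension, for one-dimensional ergodic media in which the front obeys a scalar differential equation.

Much less is known when the shifts are incommensurate. Cahn, Mallet-Paret and Van Vleck \cite{CMV} solved a model with a discontinuous piecewise linear $f$. Hoffman and Mallet-Paret \cite{HM} proved that, for generic $f$ on $\Z^2$, the threshold is a discontinuous function of the direction at the coordinate axes. For the related problem of an incommensurate chain, the simulations of Coppersmith and Fisher \cite{CF} suggested nontrivial critical exponents. We know of no rigorous depinning law in the literature for \eqref{tw} with smooth $f$ in an irrational direction. The difficulty is that the critical state has infinitely many sites arbitrarily close to losing their stability. There is no spectral gap, and no reduction to finitely many dimensions.

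\subsection{Main results}

\noindent{\bf Assumption (A).} The set $\mathcal K=-\mathcal K\subset\Z^d\setminus\{0\}$ is finite and generates $\Z^d$, and $a_k=a_{-k}>0$.

\smallskip
\noindent{\bf Assumption (B).} The function $f$ is $C^2$ and $1$-periodic, and $f'$ has exactly two zeros per period.

\smallskip
Let $\sigma^-=-\max f$, $\sigma^+=-\min f$ and $\sigma_0=-\int_0^1f$. For $\sigma\in(\sigma^-,\sigma^+)$, let $m_\sigma$ be a zero of $f+\sigma$ with $f'(m_\sigma)<0$, depending continuously on $\sigma$. A {\em front} is a nondecreasing solution of \eqref{tw}, in the almost everywhere sense if $c=0$, with
$$\phi(-\infty)=m_\sigma,\qquad\phi(+\infty)=m_\sigma+1.$$
Fronts exist, their velocity $c(\sigma)$ is unique, and $c$ is continuous and nondecreasing (\cite{AFM} and \cite[Theorem 1.1]{AM}). We check in Section \ref{S2} that $\{c=0\}$ is a compact interval containing $\sigma_0$. We denote its right endpoint by $\sigma_c=\sigma_c(\nu)$. The left endpoint is treated by changing $u$ into $-u$.

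We write $|n|$ for the word length of $n$ with respect to $\mathcal K$, and we set
$$\delta(L)=\min\big\{|\nu\cdot n|:\ |n|\le L,\ \nu\cdot n\ne0\big\}.$$
The direction $\nu$ is {\em totally irrational} if $\nu\cdot n\neq0$ for all $n\ne0$. It is {\em Diophantine} if moreover $\delta(L)\ge\kappa L^{-\tau}$ for some $\kappa,\tau>0$. Let $\mathcal B$ be the set of smooth $f$ satisfying (B) whose two critical points are nondegenerate. It is open in $C^\infty(\R/\Z)$.

\begin{theo}\label{main}{\bf (Depinning law in irrational directions)}\\
Let $d\ge2$ and assume (A). There is a residual set $\mathcal G\subset\mathcal B$ with the following property. For each $f\in\mathcal G$ there is an open dense cone $\Omega\subset\R^d$ such that, for every totally irrational $\nu\in\Omega$, there are constants $C,\kappa>0$ for which the following holds.

\smallskip\noindent
{\bf 1. (Critical profile)} We have $\sigma_c>\sigma_0$, and for $\sigma=\sigma_c$ there is a standing front
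$$\phi(z)=m_{\sigma_c}+\sum_{\nu\cdot n<z}g(n)\qquad\mbox{with}\qquad0<g(n)\le Ce^{-|n|^{1/20}}.$$
{\bf 2. (Velocity)} For all small $\eps>0$,
\begin{equation}\label{law}
\kappa\,\frac{\sqrt\eps}{|\log\eps|^{5d}}\;\delta\big(C|\log\eps|^{20}\big)\ \le\ c(\sigma_c+\eps)\ \le\ C\sqrt\eps\;\delta\big(\kappa|\log\eps|\big).
\end{equation}
\end{theo}

No smallness or largeness of the couplings $a_k$ is assumed. We have not tried to optimize the powers of the logarithm.

\begin{cor}\label{expo}{\bf (Depinning exponent)}\\
Let $f\in\mathcal G$.

\noindent{\bf i)} For every Diophantine $\nu\in\Omega$, hence for almost every $\nu\in\Omega$, and for $\eps$ small,
$$\frac{\sqrt\eps}{|\log\eps|^{C}}\le c(\sigma_c+\eps)\le\frac{C\sqrt\eps}{|\log\eps|^{d-1}}.$$
{\bf ii)} For a residual set of $\nu\in\R^d$,
$$\liminf_{\eps\to0^+}\frac{\log c(\sigma_c+\eps)}{\log\eps}=\frac12,\qquad\limsup_{\eps\to0^+}\frac{\log c(\sigma_c+\eps)}{\log\eps}=+\infty.$$
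\end{cor}

The next result needs no genericity. In particular it applies to the classical Frenkel-Kontorova model.

\begin{theo}\label{univ}{\bf (Bounds for every nonlinearity)}\\
Let $d\ge1$, $\nu\ne0$, and assume (A) and (B). Then $c(\sigma_c+\eps)\le C\sqrt\eps$ for $\eps$ small. If $\delta(L)\ge\kappa_0L^{-\tau}$ for some $\kappa_0>0$ and $\tau\ge0$, then also $c(\sigma_c+\eps)\ge\kappa\,\eps^{1+\tau}$.
\end{theo}

The set $\Omega$ consists of the directions which order a large ball of $\Z^d$ lexicographically in some basis. In such a direction the critical front turns out to be a dilute array of copies of one localized kink, each close to a fold. A kink close to its fold amplifies what it receives from the others, so that exponential decay of the interactions is not enough. The key fact is that a kink which is nearly unstable, and has not yet jumped, must be very weakly coupled to the kinks which jump before it (see \eqref{key}).

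Several ingredients have known ancestors. The hierarchy of lexicographically monotone states is that of Bangert \cite{Ba}, and ordered arcs are used as in Baesens and MacKay \cite{BM}. Lemma \ref{onesided} extends to our setting the main mechanism of \cite{HM}, and our nondegeneracy condition is an analogue of Condition B there. The elimination of sites scale by scale is in the spirit of Fr\"ohlich and Spencer \cite{FS}. The fast decay of the scales recalls circle maps with a flat interval \cite{GJ}.

\medskip
\noindent{\bf Open questions.} We do not claim that $\Omega$ has full measure. For strong coupling, formal asymptotics \cite{DMCK} suggest that many irrational directions have no plateau. Does \eqref{law} hold for almost every $\nu$ with $\sigma_c>\sigma_0$? Does it hold for the cosine at every coupling, or for the nonsymmetric operators allowed in \cite{AM}?

\subsection{Organization of the paper}

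Section \ref{S2} collects basic tools. In Section \ref{S3} we identify the critical state in the lexicographic limit. In Section \ref{S4} we reduce the nearby problem to the centers of the kinks. Section \ref{S5} contains the multiscale estimate and the description of the critical profile. In Section \ref{S6} we bound the velocity and prove Theorem \ref{main} and Corollary \ref{expo}. Theorem \ref{univ} is proved in the Appendix.

\section{Useful results}\label{S2}

\begin{lem}\label{compact}{\bf (Compactness of slow fronts)}\\
Let $\nu_j\to\nu\ne0$ and $\sigma_j\to\sigma\in[\sigma^-,\sigma^+]$, and let $\phi_j$ be corresponding fronts with velocities $c_j\to0$. Then $\sigma\in(\sigma^-,\sigma^+)$. Up to translations and a subsequence, $\phi_j$ converges almost everywhere to a standing front.
\end{lem}

\pf{Lemma \ref{compact}}
Let $m=\lim m_{\sigma_j}$. Translate $\phi_j$ so that at $z=0$ it crosses a fixed level in $(m,m+1)$ which is not a zero of $f+\sigma$. Helly's theorem gives a monotone limit with $A\phi+f(\phi)+\sigma=0$. Its limits at $\pm\infty$ are distinct zeros of $f+\sigma$. Since $a_k=a_{-k}$, we have $\int_{-Z}^ZA\phi\to0$ as $Z\to\infty$. If the two zeros were consecutive, $f(\phi)+\sigma$ would have one sign and zero integral. Then $\phi$ would be a single step with $A\phi=0$, which is impossible. So $f+\sigma$ has a zero between the two limits, and the lemma follows.\fin

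If $c\neq0$, multiplying \eqref{tw} by $\phi'$ gives
\begin{equation}\label{energy}
c\int_\R(\phi')^2=\sigma-\sigma_0.
\end{equation}
Hence $c(\sigma_0)=0$, and $\{c=0\}$ is compact by Lemma \ref{compact}.

\medskip
For a bounded $u:\Z^d\to\R$ we set
$$F(u)=Au+f(u)+\sigma,\qquad H_u=-A-f'(u).$$
We call $u$ an {\em equilibrium}, a {\em subsolution} or a {\em supersolution} if $F(u)=0$, $F(u)\ge0$ or $F(u)\le0$. We have $F(u)-F(u')=(A+\bar V)(u-u')$, where $\bar V$ is the mean of $f'$ between $u$ and $u'$. Equation \eqref{lde} satisfies the comparison principle.

Let $H=-A-V$ with $V$ bounded. We say that $H$ is {\em coercive off} $S\subset\Z^d$ if $\langle\xi,H\xi\rangle\ge\lambda|\xi|_2^2$ for some $\lambda>0$ and all finitely supported $\xi$ vanishing on $S$. When $S=\emptyset$ we say {\em coercive}. We use two standard facts.
\begin{itemize}
\item {\em Positivity.} If $w\ge0$ and $Hw\ge0$, then $w(n+k)\le Cw(n)$ for $k\in\mathcal K$. So $w\equiv0$ or $w>0$, and in the second case $H\ge0$ as a quadratic form. In particular, distinct ordered equilibria differ at every site.
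\item {\em Localization.} If the coercivity inequality holds for those $\xi$ which are supported in a ball of radius $r$, then it holds for all $\xi$ with the constant $\lambda-o(1)$ as $r\to\infty$. This follows by a slowly varying quadratic partition of unity.
\end{itemize}

\begin{lem}\label{clamp}{\bf (Reduction to a set of clamped sites)}\\
Let $H$ be coercive off $S$.

\noindent{\bf i)} The inverse $G$ of $H$ with zero values on $S$ satisfies $0\le G(n,n')\le Ce^{-\gamma|n-n'|}$. The maximum principle off $S$ holds for bounded functions. For $x\in S$, the bounded solution of $HP_x=0$ off $S$ with $P_x=\one_{\{x\}}$ on $S$ satisfies $0\le P_x(n)\le Ce^{-\gamma|n-x|}$.

\noindent{\bf ii)} Put $Ps=\sum_{x\in S}s_xP_x$ and $M=P^THP$. Then $J_{xy}:=-M_{xy}=\sum_ka_kP_y(x+k)\ge0$ for $x\ne y$. For bounded $w$,
\begin{equation}\label{schur}
w=P(w|_S)+GHw,\qquad M(w|_S)=P^THw.
\end{equation}
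{\bf iii)} Let $H=H_u$ with $u$ an equilibrium. For $s$ small in $\ell^\infty(S)$, there is a unique $u_s$ near $u$ with $F(u_s)=0$ off $S$ and $u_s=u+s$ on $S$. It satisfies $|u_s-u|\le C|s|_\infty$. The comparison principle off $S$ holds in a uniform neighborhood of $u$.

All constants depend only on $A$, $f$, $\lambda$ and $|V|_\infty$.
\end{lem}

\pf{Lemma \ref{clamp}}
For $C_0$ large, the restriction of $C_0-H$ to the complement of $S$ has nonnegative entries, range one, and $\ell^2$ norm at most $C_0-\lambda$. The Neumann series gives i), with $P_x(n)=\sum_ka_kG(n,x+k)$ for $n\notin S$. Part ii) follows from the maximum principle and the symmetry of $H$. Part iii) follows from the implicit function theorem, and from the stability of coercivity under small uniform changes of $V$.\fin

In case iii) we define the {\em reduced map} $\Psi(s)=F(u_s)|_S$. For $S=\{0\}$ it is a scalar function, and
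$$\Psi'(0)=-M_{00},\qquad\Psi''(0)=\sum_nf''(u(n))P_0(n)^3.$$
In that case $H_u$ is coercive if and only if $M_{00}>0$. If $M_{00}=0$, then $H_uP_0=0$, and we call $u$ a {\em fold}.

\section{The critical state in the lexicographic limit}\label{S3}

We use the topology of pointwise convergence on configurations.

\begin{defi}{\bf (Arc)}\\
An arc at force $\sigma$ is a compact, connected, totally ordered and translation invariant set $\cF$ of configurations, with minimum $m_\sigma$ and maximum $m_\sigma+1$, such that every element lies on an entire solution of \eqref{lde} which stays in $\cF$ and is nondecreasing in time.
\end{defi}

A front with $c>0$ gives an arc, made of the configurations $\phi(z+\nu\cdot n)$ and the two constants. By Ascoli's theorem, a Hausdorff limit of arcs is an arc, if the forces converge in $(\sigma^-,\sigma^+)$. All elements of an arc are subsolutions. By connectedness, each element other than the two extremes is a limit of other elements, both from above and from below.

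Every equilibrium $u$ of an arc satisfies
\begin{equation}\label{stable}
H_u\ge0.
\end{equation}
This is clear for $u=m_\sigma$. Otherwise let $w\le u$ be another element. Then $(-A-\bar V)(u-w)\ge0$, so $-A-\bar V\ge0$, and we let $w\to u$.

For each $\nu$, Lemma \ref{compact} provides forces decreasing to $\sigma_c(\nu)$ along which the fronts converge to a standing front $\phi_\nu$, and their arcs converge to an arc $\cF_\nu$. We take $\phi_\nu$ left-continuous. For every $z$, the configurations $\phi_\nu(z+\nu\cdot n\pm0)$ are equilibria in $\cF_\nu$.

\medskip
Fix a basis $e=(e_1,\dots,e_d)$ of $\Z^d$. Write $k\succ0$ if the first nonzero coordinate of $k$ is positive. Thus $e_d$ is the smallest positive element. A configuration has {\em level} $l$ if $l$ is the least integer such that it is invariant under $e_{l+1},\dots,e_d$. We then view it on $\Z^l$, where $A$ induces an operator of the same type. Coercivity on $\Z^l$ implies coercivity on $\Z^{l'}$ for $l'>l$ with the same constant, as one sees by taking $\ell^2$ norms in the extra variables. The same holds for coercivity off a set and off its preimage.

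An equilibrium $u$ on $\Z^l$ is {\em admissible} if it is nondecreasing for $\succ$, if $H_u$ is coercive off $\{0\}$, and if $u(0)$ is at positive distance modulo $1$ from $\{u(n):n\ne0\}$.

\begin{lem}\label{generic}{\bf (Generic nonlinearities)}\\
There is a residual set $\mathcal G\subset\mathcal B$ such that, for $f\in\mathcal G$, every basis and every $1\le l\le d$:

\noindent{\bf i)} every admissible fold on $\Z^l$ has $\Psi''(0)\ne0$;

\noindent{\bf ii)} there are no two admissible folds $u^1,u^2$ at the same force such that each $u^i(0)$ is at positive distance modulo $1$ from the range of the other.
\end{lem}

\pf{Lemma \ref{generic}}
There are countably many bases, so we fix one, and we fix $l$. The order on $\Z^l$ has countably many upper sets. Hence the bounded nondecreasing functions form a separable subset of $\ell^\infty$. By Lindel\"of's theorem it suffices to work near one admissible triple $(f,\sigma,u)$, or near one pair as in ii).

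By the implicit function theorem, the equilibria near $u$ for nearby $(\tilde f,\tilde\sigma)$ are the zeros of a $C^3$ function $\Psi(s,\tilde\sigma,\tilde f)$. Here $(s,\tilde\sigma)$ ranges over a small compact box, and $u(0)+s$ is the value at the origin. Let $\chi$ be a periodic cutoff equal to $1$ near $u(0)$ and to $0$ near the other values of $u$. For a small polynomial $h$, adding $\chi\,h(\cdot-u(0))$ to $\tilde f$ (periodically) changes only the equation at the origin. So it adds exactly $h(s)$ to $\Psi$.

The quadratic polynomials $h$ for which $\Psi+h$ has a triple zero form a $C^1$ image of the two-dimensional box in $\R^3$, which is a null set. So the bad $\tilde f$ form a locally closed, nowhere dense set. For ii), add independent affine functions near $u^1(0)$ and $u^2(0)$. The bad pairs form a $C^1$ image of the three-dimensional set of $(s^1,s^2,\tilde\sigma)$ in $\R^4$.\fin

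\begin{lem}\label{onesided}{\bf (A fold is not approached from both sides)}\\
Let $u$ be a fold on $\Z^l$ with $l<d$ and $B:=\Psi''(0)\ne0$. There is no equilibrium $\tilde u$ on $\Z^l\times\Z$ such that $B(\tilde u-u)>0$ and $\tilde u(\cdot,j)\to u$ monotonically and uniformly as $j\to+\infty$. The same holds with $j\to-\infty$.
\end{lem}

\pf{Lemma \ref{onesided}}
Let $v>0$ be the zero mode on $\Z^l$ with $v(0)=1$. Suppose that $\tilde u$ exists, and put $w=|\tilde u-u|$ and $h_j=w(0,j)$. Then $H_uw=\vartheta w^2$, where $\vartheta$ is bounded and tends to $\frac12{\rm sign}(B)f''(u)$ as $j\to\infty$.

\step{Step 1: slow variation}
By positivity, the functions $w(\cdot,i+\cdot)/h_i$ are locally bounded. Each limit as $i\to\infty$ is a positive solution of $H_uw=0$ on $\Z^{l+1}$. Its quotient by $v$ is harmonic for the conductances $a_kv(n)v(n+k)$. This network is recurrent: since $v\in\ell^2(\Z^l)$, cutoffs varying slowly in $j$ have small energy. So the limit is $v$.

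In particular $h_{i+1}/h_i\to1$. Hence $h_j\le C_\theta e^{\theta|j-i|}h_i$ for all $\theta>0$, $i\ge0$ and $j\in\Z$. Let $S=\{0\}\times\Z$. For $j_0$ large, $w$ solves a linear equation which is coercive off $S\cup\{j<j_0\}$. Lemma \ref{clamp} then gives $w(n,j)\le Ch_j$.

\step{Step 2: conclusion}
Reduce $H_u$ to $S$. We have $P1=v$, so $M1=0$. Thus $-M$ generates a symmetric random walk on $\Z$ with exponential moments. By \eqref{schur}, Step 1 and dominated convergence,
$$\frac{(Mh)_i}{h_i^2}\ \longrightarrow\ \frac{{\rm sign}(B)}2\sum_{n,j}P_0(n,j)f''(u(n))v(n)^2=\frac{|B|}2\qquad(i\to\infty).$$
So $h$ is strictly superharmonic on some half-line $\{i>i_1\}$. The walk leaves this half-line almost surely, and $h_i\ge h_{i_1}$ for $i\le i_1$. Hence $h\ge h_{i_1}$ everywhere, which contradicts $h_i\to0$.\fin

Consider the nonempty open cones
$$\Omega_j(e)=\{\nu:\ \nu\cdot k>0\mbox{ for all }k\succ0\mbox{ with }|k|\le j\}.$$
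{\bf Setting.} From now until the proof of Theorem \ref{main}, we fix $f\in\mathcal G$ and a sequence of totally irrational unit vectors $\nu_j\in\Omega_j(e)$. We write $\phi_j=\phi_{\nu_j}$, and we pass freely to subsequences. By Lemma \ref{compact}, we can assume that $\sigma_c(\nu_j)\to\sigma_*\in(\sigma^-,\sigma^+)$ and that $\cF_{\nu_j}$ converges to an arc $\cF$. Its elements are nondecreasing for $\succ$. Let $\cM$ be the set of equilibria in $\cF$, and let $\cM_l$ be the compact subset of those of level at most $l$.

\begin{pro}\label{structure}{\bf (A single critical kink)}\\
The operators $H_u$, $u\in\cM_{d-1}$, are uniformly coercive. The set $\cM\setminus\cM_{d-1}$ consists of the translates of one fold $q$, which is isolated in $\cM$. Its zero mode $v$, with $v(0)=1$, satisfies
$$B:=\sum_nf''(q(n))v(n)^3>0.$$
No element of $\cM$ lies strictly between $q$ and $q(\cdot+e_d)$, and
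\begin{equation}\label{full}
\sum_n\big(q(n+e_d)-q(n)\big)=1.
\end{equation}
Along a subsequence, the distance from $q(0)$ to the range of $\phi_j$ tends to zero.
\end{pro}

\pf{Proposition \ref{structure}}
\step{Step 1: intermediate equilibria}
Let $u<u'$ belong to $\cM_{d-1}$. Choose $z_j$ where $\phi_j$ crosses $(u(0)+u'(0))/2$. Let $w^\pm\in\cM$ be limits of $\phi_j(z_j+\nu_j\cdot n\pm0)$. The points $z_j+\nu_j\cdot n$ are distinct, so $\sum_n(w^+-w^-)\le1$. Since $u'-u$ is not summable on $\Z^d$, we cannot have both $w^-\le u$ and $w^+\ge u'$. So one of $w^\pm$, say $w$, satisfies $u<w<u'$.

Suppose now that $u<u'$ are consecutive in $\cM_l$, with $l<d$. Translate $w$ to infinity successively along $e_d,\dots,e_{l+2}$. The limit $\tilde u$ belongs to $\cM_{l+1}$, and
$$u<w\le\tilde u\le w(\cdot+e_{l+1})<u'.$$
So $\tilde u$ has level $l+1$, and its limits along $e_{l+1}$ are $u$ and $u'$.

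\step{Step 2: induction on the level}
By \eqref{stable}, $\cM_0=\{m_{\sigma_*},m_{\sigma_*}+1\}$. Assume that $\cM_{l-1}$ is finite up to translations, and that $H_u$ is coercive for each of its elements. Let $u$ have level $l$. In $\Z^l$, the point $n+e_l$ is the successor of $n$. Hence
\begin{equation}\label{summ}
\sum_{n\in\Z^l}\big(u(n+e_l)-u(n)\big)\le1.
\end{equation}
So all limits of translates of $u$ at infinity in $\Z^l$ belong to $\cM_{l-1}$. By localization, the essential spectrum of $H_u$ on $\ell^2(\Z^l)$ is positive. By \eqref{stable}, either $H_u$ is coercive, or $0$ is a simple isolated eigenvalue with a positive eigenfunction. In both cases $H_u$ is coercive off $\{0\}$. Since $u(-e_l)<u(0)<u(e_l)$, the equilibrium $u$ is admissible. By Lemma \ref{generic}, $0$ is an isolated zero of its reduced map.

Elements of $\cM_l$ which converge to $u$ are eventually between $u(\cdot-e_l)$ and $u(\cdot+e_l)$. By \eqref{summ} they converge uniformly. So $u$ is isolated in $\cM_l$.

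The two limits of $u$ along $e_l$ are consecutive in $\cM_{l-1}$, and there are finitely many such pairs up to translations. Every element of $\cM_l$ strictly between these limits has a translate in $\cM_l\cap[u,u(\cdot+e_l)]$. This set is compact and discrete. So $\cM_l$ is finite up to translations.

Let $l<d$. Being isolated, $u$ has an immediate neighbor in $\cM_l$ on each side. By Step 1, $u$ is a limit along $e_{l+1}$ of an equilibrium above it, and of one below it. The convergence is uniform by \eqref{summ}. By Lemma \ref{onesided}, $u$ is not a fold. So $H_u$ is coercive and the induction continues.

\step{Step 3: the last level}
Let $u$ have level $d$. Take $w\in\cF\setminus\{u\}$ close to $u$, hence uniformly close by \eqref{summ}, and put $s=w(0)-u(0)$. Since $w$ is a subsolution, $w\le u_s$ with equality at the origin. So $\Psi(s)\ge F(w)(0)\ge0$. If $w\ge u$, then $s>0$, since otherwise $w\le u_0=u$. If $w\le u$, then $s<0$ by positivity. Thus $\Psi\ge0$ along sequences tending to $0$ from both sides. So $u$ is a fold, and $\Psi''(0)>0$ by Lemma \ref{generic} i).

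The map $w\mapsto w(0)$ is injective on $\cM$, and elements of level $d$ are isolated. By Lemma \ref{generic} ii), any two of them are translates of each other. The countable compact set $\cM_{d-1}$ contains a consecutive pair. Applying Step 1 to it gives the existence of $q$ and the last assertion.

Neither a translate of $q$ nor an $e_d$-invariant configuration lies strictly between $q$ and $q(\cdot+e_d)$. By Step 1, the translates of this pair are the only consecutive pairs of $\cM$. So the intervals $(q(n),q(n+e_d))$ are all the gaps of the countable compact set $\{w(0):w\in\cM\}$. This gives \eqref{full}.\fin

\section{Reduction to the centers of the kinks}\label{S4}

Fix $\eta_0>0$ such that $q$ is the only $w\in\cM$ with $|w(0)-q(0)|\le2\eta_0$.

\begin{defi}{\bf (Regular configuration)}\\
Let $0<\eta<\eta_0$. A configuration $u$ is $\eta$-regular if, for each $n$, there is $w\in\cM$ with $|u(n+k)-w(k)|\le\eta$ for $|k|\le1/\eta$. Its set of centers is $S=\{x:|u(x)-q(0)|\le\eta_0\}$.
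\end{defi}

At a center we must have $w=q$. So distinct centers are more than $1/\eta$ apart. By Proposition \ref{structure} and localization, $H_u$ is coercive off $S$, uniformly for small $\eta$. We apply Lemma \ref{clamp} with this $S$. By compactness and the maximum principle for $H_q$, we have, uniformly in $u$ and $x\in S$,
\begin{equation}\label{limit}
P_x(x+\cdot)\to v\mbox{ in }\ell^1\quad\mbox{and}\quad M_{xx}\to0\qquad\mbox{as }\eta\to0.
\end{equation}

Although $f''$ changes sign, the reduced map behaves like a convex one after a change of variable.

\begin{lem}\label{convex}{\bf (Effective convexity)}\\
Let $\beta=B/8$. There are $K,s_0>0$ with $Ks_0\le1/4$ such that, with $\Theta(s)=s-Ks^2$, the following holds for $\eta$ small. For every $\eta$-regular equilibrium, every $|s|_\infty\le s_0$ and every $x\in S$,
\begin{equation}\label{conv}
\Psi_x(s)\ge-\big(M\Theta(s)\big)_x+\beta s_x^2.
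\end{equation}
\end{lem}

\pf{Lemma \ref{convex}}
Let $V=f'(u)$ and $w=u_s-u$. Then $w=\sum_ys_y\bar P_y$, where $\bar P_y$ corresponds to a potential $\bar V=V+O(s_0)$. By \eqref{schur},
$$\Psi_x(s)=-(Ms)_x+\sum_nP_x\vartheta w^2\qquad\mbox{with}\quad\vartheta=\tfrac12f''(u)+O(s_0).$$
Write $w=s_x\bar P_x+\tilde w$. Since $\sum_nP_x\vartheta\bar P_x^2\to B/2$ as $\eta,s_0\to0$, Young's inequality gives
$$\sum_nP_x\vartheta w^2\ge\frac B4s_x^2-C\sum_nP_x\tilde w^2.$$

Let $\hat P_y$ correspond to the potential $3\bar V-2V$. By concavity of the geometric mean, $(-A-\bar V)(P_y^{2/3}\hat P_y^{1/3})\ge0$ off $S$. Hence $\bar P_y^{3/2}\le P_y\hat P_y^{1/2}$. By the Cauchy-Schwarz inequality,
$$\tilde w(n)^2\le\Big(\sum_y\bar P_y^{1/2}\Big)\sum_{y\ne x}\bar P_y^{3/2}s_y^2\le C\sum_{y\ne x}P_y(n)e^{-\gamma|n-y|/2}s_y^2.$$
For $n\notin S$, the maximum principle gives $P_y\ge P_y(n)G(\cdot,n)/G(n,n)$. Summing over the neighbors of $x$ with weights $a_k$ gives $P_x(n)P_y(n)\le CJ_{xy}$ for $y\neq x$. This is trivial for $n\in S$. Therefore
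$$\Psi_x(s)\ge-(Ms)_x+\frac B4s_x^2-K\sum_{y\ne x}J_{xy}s_y^2=-\big(M\Theta(s)\big)_x+\Big(\frac B4-KM_{xx}\Big)s_x^2,$$
with $K$ independent of the small parameters $\eta$ and $s_0$. We conclude by \eqref{limit}.\fin

We fix $s_0$ so that also $2s_0<q(e_d)-q(0)$.

\begin{lem}\label{cubic}{\bf (A cubic inequality)}\\
Let $\eta$ be small and let $u$ be $\eta$-regular. If $\xi\ge0$ and $|\xi|_2$ is small, then
$$4|H_u\xi|_2^2+2\sum_nf''(u)\xi^3\ge\kappa|\xi|_3^3.$$
\end{lem}

\pf{Lemma \ref{cubic}}
Write $\xi=X+Y$ with $X=P(\xi|_S)$ and $Y=GH_u\xi$, and expand $X^3$. The centers are far apart, so the terms involving two different centers contribute $o(1)\sum_S\xi(x)^3$ as $\eta\to0$. By \eqref{limit},
$$\sum_nf''(u)X^3\ge\frac B2\sum_{x\in S}\xi(x)^3\ge\kappa|X|_3^3.$$
Young's inequality gives $\sum f''(u)\xi^3\ge\kappa|\xi|_3^3-C|Y|_3^3$. Finally $C|Y|_3^3\le C'|H_u\xi|_2^3\le|H_u\xi|_2^2$ for small $\xi$.\fin

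We return to $\phi_j$, translated so that $\sup\{z:\phi_j(z)\le q(0)+\eta_0\}=0$. Set
$$u_j^\pm(n)=\phi_j(\nu_j\cdot n\pm0),\qquad g_j=u_j^+-u_j^-.$$

\begin{lem}\label{near}{\bf (The main gap)}\\
Given $\eta>0$, all equilibria of $\cF_{\nu_j}$ are $\eta$-regular for $j$ large. Moreover $u_j^-\to q$ pointwise, and $g_j\to q(\cdot+e_d)-q$ in $\ell^1$. For $j$ large, no equilibrium of $\cF_{\nu_j}$ lies strictly between $u_j^-$ and $u_j^+$.
\end{lem}

\pf{Lemma \ref{near}}
The first claim follows from compactness and translation invariance. By Proposition \ref{structure}, $q(0)-o(1)\le u_j^-(0)\le q(0)+\eta_0$, so $u_j^-\to q$. We also have $u_j^+(0)\ge q(0)+\eta_0$ and $u_j^+\le u_j^-(\cdot+e_d)$, so $u_j^+\to q(\cdot+e_d)$. Since $|g_j|_1\le1$, \eqref{full} gives convergence in $\ell^1$.

An intermediate equilibrium would converge to $q$ or to $q(\cdot+e_d)$. So it would be close in $\ell^1$ to $u_j^-$ or to $u_j^+$. We would get two regular equilibria $u'<u$ of $\cF_{\nu_j}$ with a small summable difference. Then $u'=u_s$ with $s\le0$, $s\ne0$ and $\Psi(s)=0$. By \eqref{conv}, $\Gamma=-\Theta(s)\ge0$ satisfies $M\Gamma\le-\beta s^2$. So $\langle P\Gamma,H_uP\Gamma\rangle<0$, which contradicts \eqref{stable}.\fin

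In the next section $\eta$ is fixed small, independently of $j$. We then fix $j$ large and drop this index. Thus all equilibria of $\cF_\nu$ are $\eta/2$-regular, $|\phi(0)-q(0)|\le\eta$, and for some $L_0$
\begin{equation}\label{gap}
g(0)\ge s_0,\qquad\sum_{|n|\le L_0}g(n)\ge1-s_0.
\end{equation}
By positivity, $g(n)\ge s_0e^{-C|n|}$. Since $\nu\cdot\Z^d$ is dense, $\phi$ is strictly increasing.

\section{A multiscale estimate and the critical profile}\label{S5}

Let $z\notin\nu\cdot\Z^d$ and $u(n)=\phi(z+\nu\cdot n)$, with centers $S$ and reduced operator $M$. A center $x$ has a {\em phase} $z_x=z+\nu\cdot x<0$ and a {\em margin}
$$\rho_x=\phi(0)-\phi(z_x)\in(0,2\eta].$$
For a kernel $X$, let $\|X\|_\gamma$ be the supremum of the row sums and column sums of $|X_{xy}|e^{\gamma|x-y|}$. This norm is submultiplicative.

\begin{pro}\label{msa}{\bf (Resolvent estimate)}\\
For every small $\mu>0$, there is a set $S(\mu)\subset\{x\in S:\rho_x<\mu^{2/3}\}$ such that $M+\mu\one_{S(\mu)}$ has a nonnegative inverse, with
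$$\big\|(M+\mu\one_{S(\mu)})^{-1}\big\|_{\gamma(\mu)}\le\frac C\mu,\qquad\gamma(\mu)=\kappa|\log\mu|^{-18}.$$
The constants do not depend on $z$.
\end{pro}

\pf{Proposition \ref{msa}}
In Steps 1 to 4, the constants do not depend on $\eta$, $j$ or $z$.

\step{Step 1: supersolutions}
For $t\ge0$, let $u'(n)=\phi(z+t+\nu\cdot n)$. On $S$, put $s=\min(u'-u,s_0)$ and $\Gamma^t=\Theta(s)\ge0$. The function $\min(u',u_s)$ is a supersolution off $S$, lies between $u$ and $u_s$, and equals $u_s$ on $S$. Hence $u'\ge u_s$, and $\Psi_x(s)\le0$ wherever $u'(x)=u_s(x)$. By \eqref{conv} and \eqref{gap}, for $2\eta\le s_0$,
\begin{equation}\label{super}
\left\{\begin{array}{ll}
\Gamma^t_x=\Theta(s_0)&\mbox{if }z_x>-t,\\[2pt]
\Gamma^t_x\le\rho_x\ \mbox{ and }\ (M\Gamma^t)_x\ge\beta\big(\phi(z_x+t)-\phi(z_x)\big)^2\quad&\mbox{if }z_x\le-t.
\end{array}\right.
\end{equation}

\step{Step 2: the scales}
The centers are far apart, so $\|J\|_{\gamma_0}\le1$ for a fixed $\gamma_0>0$ and small $\eta$. Set
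$$\mu_0=3\eta,\qquad\mu_{i+1}=\mu_i^{3/2},\qquad\gamma_{i+1}=36^{-2}\gamma_i,\qquad S_i=\{x:\rho_x<\mu_i\}.$$
Thus $S_0=S$. Since $\phi$ is left-continuous, $S_i=\{x:z_x>-t_i\}$ for some $t_i\ge0$.

We choose $\eta$ so small that $\sum_i\mu_i^{1/10}\le1/2$ and that, for all $i$ and $\gamma\ge\gamma_{i+1}$,
\begin{equation}\label{interp}
0\le X_{xy}\le C\min\big(\mu_i^{1/4},\ \mu_i^{-2}e^{-\gamma|x-y|}\big)\quad\Longrightarrow\quad\|X\|_{\gamma/36}\le\mu_i^{1/10}.
\end{equation}
This is possible. The geometric mean with weights $17/18$ and $1/18$ gives $X_{xy}\le C\mu_i^{1/8}e^{-\gamma|x-y|/18}$, so $\|X\|_{\gamma/36}\le C\mu_i^{1/8}\gamma^{-d}$, and $\mu_i$ decays doubly exponentially.

We prove the following by induction. The restriction of $M$ to $S\setminus S_i$ has a nonnegative inverse $G_i$. Let $\Pi_i\ge0$ be the $M$-harmonic extension from $S_i$ to $S$, and write $M_i=\Pi_i^TM\Pi_i=D_i-J_i$, with $D_i$ its diagonal and $J_i\ge0$. Then
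\begin{equation}\label{ind}
\|J_i\|_{\gamma_i}\le1,\qquad\|\Pi_i\|_{\gamma_i}\le\prod_{l<i}(1+\mu_l^{1/10})\le2,\qquad\|G_i\|_{\gamma_i}\le C\sum_{l\le i}\mu_l^{-1}.
\end{equation}
For $i=0$ this is clear, with $G_0=0$.

\step{Step 3: small margins force weak couplings}
This step uses only that $G_i$ exists and is bounded and nonnegative. Let $y\in S_i$ and $t=-z_y$. By \eqref{super}, $M\Gamma^t\ge0$ on $S\setminus S_i$. Hence
$$\big(M_i(\Gamma^t|_{S_i})\big)_y=(\Pi_i^TM\Gamma^t)_y\ge\beta\rho_y^2.$$
Using the values of $\Gamma^t$, and $D_i(y)\le M_{yy}\le1$, we obtain
\begin{equation}\label{key}
\beta\rho_y\le D_i(y)\le1,\qquad\sum_{x\in S_i,\ z_x>z_y}J_i(x,y)\le C\rho_yD_i(y).
\end{equation}
Since $J_i$ is symmetric, all its entries are at most $C\mu_i$. Taking instead $t=t_i$, the maximum principle gives $\Gamma^t\ge\Theta(s_0)\Pi_i1$. So
\begin{equation}\label{poisson}
\Pi_i(x,y)\le C\rho_x\qquad\mbox{for }x\notin S_i.
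\end{equation}

\step{Step 4: the induction step}
Let $N=D-J'$ be the restriction of $M_i$ to $S_i\setminus S_{i+1}$. There we have $\beta\mu_{i+1}\le D\le1$. By \eqref{key}, the entries of $X=D^{-1/2}J'D^{-1/2}$ are at most $C\mu_i\mu_{i+1}^{-1/2}=C\mu_i^{1/4}$. By \eqref{ind}, they are also at most $C\mu_{i+1}^{-1}e^{-\gamma_i|x-y|}$. By \eqref{interp} and the Neumann series,
$$N^{-1}\ge0,\qquad\|N^{-1}\|_{\gamma_i/36}\le\frac{2}{\beta\mu_{i+1}}.$$
Let $J''$ be the block of $J_i$ with rows in $S_i\setminus S_{i+1}$ and columns in $S_{i+1}$, and put $Q=N^{-1}J''$. Block elimination gives
$$G_{i+1}=G_i+\Pi_iN^{-1}\Pi_i^T,\qquad\Pi_{i+1}=\Pi_i(\one_{S_{i+1}}+Q),\qquad M_{i+1}=M_i|_{S_{i+1}}-(J'')^TQ.$$
So the entries of $Q$ and $J_{i+1}$ are at most $C\mu_{i+1}^{-1}e^{-\gamma_i|x-y|/36}$. Step 3 now applies at the scale $i+1$. Since $Q$ is a block of $\Pi_{i+1}$, \eqref{key} and \eqref{poisson} show that these entries are also at most $C\mu_i$. By \eqref{interp}, both kernels have $\gamma_{i+1}$-norm at most $\mu_i^{1/10}$. This proves \eqref{ind} for $i+1$.

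\step{Step 5: conclusion}
Choose $i$ with $\mu_{i+1}<\mu\le\mu_i$ and set $S(\mu)=S_i$. The argument for $N$ applies to $M_i+\mu$ on all of $S_i$, with $D=D_i+\mu\ge\mu$. It gives a nonnegative inverse of $\gamma_{i+1}$-norm at most $2/\mu$. We conclude with \eqref{ind} and
$$(M+\mu\one_{S_i})^{-1}=G_i+\Pi_i(M_i+\mu)^{-1}\Pi_i^T.$$
Indeed $36^2<(3/2)^{18}$ gives $\gamma_{i+1}\ge\kappa|\log\mu|^{-18}$.\fin

\begin{cor}\label{decay}{\bf (The critical profile is a pure jump function)}\\
For all $L\ge1$, we have $\displaystyle1-\sum_{|n|\le L}g(n)\le Ce^{-L^{1/20}}$.
\end{cor}

\pf{Corollary \ref{decay}}
Let $L$ be large. Take $z'<z$ in the same component of $\R\setminus\{\nu\cdot n:|n|\le L\}$, with $z\notin\nu\cdot\Z^d$. Let $u'\le u$ be the corresponding configurations. For $|n|\le L-L_0$, the interval $[z',z]+\nu\cdot n$ contains no point $\nu\cdot k$ with $|k|\le L_0$. So $u(n)-u'(n)\le s_0$ by \eqref{gap}.

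Let $\tilde u$ equal $u'$ on this ball and $u$ outside, and put $s=(\tilde u-u)|_S\le0$. The function $F(\tilde u)$ is bounded, and supported in the shell $\Sigma=\{L-L_0\le|n|\le L-L_0+1\}$. By Lemma \ref{clamp}, both $|u_s-\tilde u|$ and $|\Psi(s)|$ are at most $h=Ce^{-\gamma\,{\rm dist}(\cdot,\Sigma)}$.

The function $\Gamma=-\Theta(s)$ lies between $|s|$ and $2|s|$. By \eqref{conv},
$$(M+\mu\one_{S(\mu)})\Gamma\le h+\mu\Gamma-\frac\beta4\Gamma^2\le h+C\mu^2.$$
Take $\mu=e^{-2L^{1/20}}$. For $|x|\le L/2$, Proposition \ref{msa} gives
$$\Gamma_x\le C\mu+C\mu^{-1}e^{-\gamma(\mu)L/8}\le C\mu.$$
By Lemma \ref{clamp} again, $\phi(z)-\phi(z')=u(0)-\tilde u(0)\le C\mu$. There are at most $CL^d$ components, and we sum over them.\fin

\section{Bounds on the velocity and proof of Theorem \ref{main}}\label{S6}

We keep $\nu$ and $\phi$ as above and write $m=m_{\sigma_c}$. The operator $F$ is taken at the force $\sigma_c$. Constants may depend on $\nu$.

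\begin{pro}\label{upper}{\bf (Upper bound)}\\
For small $\eps>0$, we have $c(\sigma_c+\eps)\le C\sqrt\eps\,\delta(\kappa|\log\eps|)$.
\end{pro}

\pf{Proposition \ref{upper}}
Write $\delta=\delta(\kappa|\log\eps|)=\nu\cdot k$ and $I=(-\delta,0)$. For $\kappa$ small, the jump of $\phi$ at $-\delta$ satisfies
\begin{equation}\label{jump}
g(-k)\ge\eps^{1/6}.
\end{equation}
Fix $z_0\notin\nu\cdot\Z^d$ and identify each site $n$ with $z=z_0+\nu\cdot n$. Let $H=H_\phi$ and $H^\mu=H+\mu\one_{S(\mu)}$. Then
$$(H^\mu)^{-1}=G+P(M+\mu\one_{S(\mu)})^{-1}P^T$$
is nonnegative, with norm at most $C/\mu$ on $\ell^\infty$.

\step{Step 1: a stationary barrier outside $I$}
Let $w=2\eps(H^\mu)^{-1}1$ with $\mu=\eps^{1/4}$. Then $\kappa_1\eps\le w\le C\eps^{3/4}$ and $Hw\le2\eps$. By \eqref{jump} we have $S(\mu)\subset I$, so $Hw=2\eps$ outside $I$. Hence $F(\phi+w)+\eps\le0$ outside $I$. Set
$$\Phi(z)=\inf_{i\in\mathbb N_0}(\phi+w)(z+i\delta).$$
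Then $\phi+\kappa_1\eps\le\Phi\le\phi+w$ and $\Phi\le\Phi(\cdot+\delta)$. If $z\notin I$ and $z+i\delta\in I$, then by \eqref{jump} the term $i-1$ is smaller than the term $i$. So the infimum involves only terms which are supersolutions at $z$. Therefore $F(\Phi)+\eps\le0$ outside $I$.

\step{Step 2: the waiting time}
Let $u(t)$ solve $\partial_tu=F(u)+\eps$ with $u(0)=\Phi$. Take now $\mu=\sqrt\eps$ and $y=\mu(H^\mu)^{-1}1$. Then $0<y\le C$ and $Hy\ge\mu-\mu y$. Since $H^\mu w\le3\eps$, we have $w\le3\mu y$. For $1\le\theta\le e$,
$$F(\phi+3\mu\theta y)+\eps\le-3\mu^2\theta+3\mu^2\theta y+C\mu^2y^2+\mu^2\le3C_1\mu^2\theta y.$$
So $\phi+3\mu e^{C_1\mu t}y$ is a supersolution up to the time $t_*=1/(C_1\sqrt\eps)$. Hence $u(t)\le\phi+C\sqrt\eps$ for $t\le t_*$.

\step{Step 3: conclusion}
By \eqref{jump} and Step 2, $u(t)\le\Phi(\cdot+\delta)$ on $I-\delta$ for $t\le t_*$. Outside $I-\delta$, the function $\Phi(\cdot+\delta)$ is a supersolution. So $u(t_*)\le\Phi(\cdot+\delta)$ everywhere. By iteration, $u(it_*)\le\Phi(\cdot+i\delta)$ for all $i\geq 0$.

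For $\kappa_2$ small and $\sigma=\sigma_c+\kappa_2\eps$, we have $m_\sigma<m+\kappa_1\eps$. So a translate of the front at force $\sigma$ lies below $\Phi$, and it stays below $u(t)$. This forces $c(\sigma)\le\delta/t_*$. We conclude by renaming $\eps$.\fin

\begin{lem}\label{passage}{\bf (Crossing the main gap)}\\
We have $\sigma_c>\sigma_0$. For small $\eps>0$, there are $T\le C\eps^{-1/2}|\log\eps|^{5d}$ and a nondecreasing path $W(t)$, $0\le t\le T$, from $u^-$ to $u^+$, which is Lipschitz and satisfies $\partial_tW\le F(W)+\eps$.
\end{lem}

\pf{Lemma \ref{passage}}
Take an element of $\cF_\nu$ between $u^-$ and $u^+$ and different from both, and let $U(t)$ be its entire solution. By Lemma \ref{near}, $U(t)\to u^\pm$ as $t\to\pm\infty$. The convergence holds in $\ell^1$, since $g$ is summable. The solution $U$ is a local limit of traveling waves. So \eqref{energy} and Fatou's lemma give $\sigma_c-\sigma_0\ge\int\partial_tU(t,0)^2dt>0$.

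Put $\xi=\partial_tU=F(U)\ge0$ and $E=|\xi|_2^2>0$. Then $E\to0$ as $|t|\to\infty$. By Corollary \ref{decay}, $\xi(t,n)\le Ce^{-|n|^{1/20}}$. So when $E$ is small, half of it is carried by a ball of radius $C|\log E|^{20}$. For $|t|$ large, $U(t)$ is $\eta$-regular. Since $\partial_t\xi=-H_U\xi$, Lemma \ref{cubic} and H\"older's inequality give
$$E''=4|H_U\xi|_2^2+2\sum_nf''(U)\xi^3\ge\kappa|\xi|_3^3\ge\kappa E^{3/2}|\log E|^{-10d}.$$
Multiplying by $|E'|$ and integrating from infinity gives $|E'|\ge\kappa E^{5/4}|\log E|^{-5d}$ for $|t|$ large.

Let $W$ be the path $U$, traveled faster by the factor $1+\eps/\sqrt E$. Since $\xi\le\sqrt E$, we have $\partial_tW\le F(W)+\eps$. The total time is
$$T=\int_\R\frac{\sqrt E}{\sqrt E+\eps}\,dt\le C+C\int_0^{1/2}\frac{E^{-3/4}|\log E|^{5d}}{\sqrt E+\eps}\,dE\le C\eps^{-1/2}|\log\eps|^{5d}.$$
\fin

\begin{pro}\label{lower}{\bf (Lower bound)}\\
For small $\eps>0$, we have $c(\sigma_c+\eps)\ge\kappa\sqrt\eps\,|\log\eps|^{-5d}\,\delta(C|\log\eps|^{20})$.
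\end{pro}

\pf{Proposition \ref{lower}}
By Corollary \ref{decay}, $\phi(z)=m+\sum_{\nu\cdot n<z}g(n)$, and $\sum_{|n|>L}g(n)\le\eps$ for some integer $L\le C|\log\eps|^{20}$. Extend $W$ by constants outside $[0,T]$. Put $\tilde c=\delta(2L+4)/T$ and
$$\zeta(z)=m+\sum_{|n|\le L}\Big(W\Big(\frac{z-\nu\cdot n}{\tilde c},\,n\Big)-u^-(n)\Big).$$
The intervals $I_n=[\nu\cdot n,\nu\cdot n+\tilde cT)$ with $|n|\le L+2$ are pairwise disjoint. So $|\zeta(\nu\cdot n+\tilde ct)-W(t,n)|\le\eps$ for these $n$ and $0\le t<T$. Also $|\zeta-\phi|\le\eps$ outside $\bigcup_{|n|\le L}I_n$.

If $z\in I_n$ with $|n|\le L+1$, then each $z+\nu\cdot k$ with $k\in\mathcal K$ lies in $I_{n+k}$, with the same $t$. In this case we use the inequality for $W$. Otherwise, $z$ and all $z+\nu\cdot k$ lie outside $\bigcup_{|n|\le L}I_n$. In that case we use $\zeta'=0$ and the equation for $\phi$. Altogether, almost everywhere,
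$$\tilde c\,\zeta'\le A\zeta+f(\zeta)+\sigma\qquad\mbox{with}\quad\sigma=\sigma_c+C\eps.$$
Since $\zeta(-\infty)<m_\sigma<\zeta(+\infty)<m_\sigma+1$, a translate of the front at force $\sigma$ lies above $\zeta$, and the comparison principle gives $c(\sigma)\ge\tilde c$. We conclude by renaming $\eps$.\fin

\pf{Theorem \ref{main}}
Let $f\in\mathcal G$ and fix a basis $e$. We claim that, for some $j(e)$, the conclusions hold for all totally irrational $\nu\in\Omega_{j(e)}(e)$. They are invariant under scaling of $\nu$. So if the claim failed, we could choose unit counterexamples $\nu_j\in\Omega_j(e)$. This is the setting of Section \ref{S3}. For large $j$ in a subsequence, Corollary \ref{decay} and Lemma \ref{passage} give part 1, and Propositions \ref{upper} and \ref{lower} give part 2. This is a contradiction.

Let $\Omega$ be the union of the open cones $\Omega_{j(e)}(e)$ over all bases. The closure of $\Omega_{j(e)}(e)$ contains the first vector of the dual basis. Every primitive integer vector arises in this way. So $\Omega$ is dense.\fin

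\pf{Corollary \ref{expo}}
For totally irrational $\nu$, the pigeonhole principle gives $\delta(L)\le CL^{1-d}$. With \eqref{law}, this gives i).

For each integer $N$, consider two conditions on $\nu$. The first is that, for some $L\ge N$, $|\nu\cdot n|>L^{-d}$ whenever $0<|n|\le L$. The second is that $|\nu\cdot n|<e^{-N|n|}$ for some $|n|\ge N$. Both are open. The first holds almost everywhere and the second holds for rational $\nu$, so both are dense. The totally irrational $\nu\in\Omega$ which satisfy them for all $N$ form a residual set. For these $\nu$, \eqref{law} gives ii).\fin

\section{Appendix: bounds for every nonlinearity}

We use the following results of Mallet-Paret \cite[Theorems 2.1 and 4.1]{MP}. Where $c\ne0$, the velocity and the normalized front are $C^1$ in $\sigma$, and $\phi'>0$. There is a positive solution $\psi$ of the adjoint equation
\begin{equation}\label{adj}
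c\psi'+A\psi+f'(\phi)\psi=0,
\end{equation}
and both $\phi'$ and $\psi$ decay exponentially. We normalize $\int\psi\phi'=1$. Differentiating \eqref{tw} in $\sigma$ then gives $dc/d\sigma=\int\psi$.

\pf{Theorem \ref{univ}}
Let $\sigma>\sigma_c$ be close to $\sigma_c$.

\step{Step 1: the upper bound}
By Lemma \ref{compact}, there are $Z,\lambda>0$ independent of $\sigma$ such that, after a translation, $f'(\phi)\le-\lambda$ outside $[-Z,Z]$ and $\phi(Z)-\phi(-Z)\ge1/2$. By \eqref{adj}, the maximum $X$ of $\psi$ is attained in $[-Z,Z]$. Integrating \eqref{adj} gives $\int f'(\phi)\psi=0$, so $\int\psi\le CX$. By the normalization, $\psi\le2$ somewhere in $[-Z,Z]$.

Multiply \eqref{adj} by $\psi'$. By symmetry $\int\psi'A\psi=0$, so
$$c\int(\psi')^2=\frac12\int f''(\phi)\phi'\psi^2\le\frac12|f''|_\infty X.$$
Hence $X\le2+C\sqrt{X/c}$, which gives $X\le C/c$. So $d(c^2)/d\sigma\le C$, and we integrate from $\sigma_c$.

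\step{Step 2: an auxiliary Markov process}
Let $r_k(z)=\phi'(z+\nu\cdot k)/\phi'(z)$ and $r^*=\max_k\nu\cdot k$. We have $c\phi''+C\phi'\ge\sum_ka_k\phi'(\cdot+\nu\cdot k)$. This gives $\phi'(z+h)\ge e^{-Ch/c}\phi'(z)$ for $h\ge0$, and then $\phi'(z+r^*/2)\ge\kappa(c)\phi'(z+r^*)$. So for fixed $c$ the ratios $r_k$ are bounded, and $\log\phi'$ is Lipschitz.

Consider the Markov process $Z_t$ on $\R$ whose generator is the Doob transform of the linearized operator:
$$\mathcal Lh=-ch'+\sum_ka_kr_k\big(h(\cdot+\nu\cdot k)-h\big).$$
By \eqref{adj}, $\psi\phi'\,dz$ is an invariant probability measure. We start the process from it. The identity $\int\psi\phi'\,\mathcal L(\log\phi')=0$ reads
$$\int\psi\phi'\sum_ka_k(r_k\log r_k-r_k+1)=\int\psi\phi'f'(\phi).$$
Since $r\le r\log r-r+e$, the mean jump rate is at most a constant $C_2$ independent of $c$.

\step{Step 3: the lower bound}
Take $t=\kappa c^{-1/(1+\tau)}$ with $\kappa$ so small that $ct<\delta(2C_2t)$. With probability at least $1/2$, there are at most $2C_2t$ jumps in $[0,t]$. On this event, $s\mapsto Z_s$ is injective on $[0,t]$. Indeed, a return would give $0<\nu\cdot n\le ct$ with $|n|\le2C_2t$. Therefore $\int_0^tc\phi'(Z_s)\,ds\le1$. By the Cauchy-Schwarz inequality, $\int_0^tds/\phi'(Z_s)\ge ct^2$. Taking expectations gives $t\int\psi\ge ct^2/2$. So $dc/d\sigma\ge\kappa c^{\tau/(1+\tau)}$, and we integrate from $\sigma_c$.\fin

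\end{document}
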